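\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{rmk}[defi]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\newcommand{\hB}{\widehat B}
\newcommand{\hQ}{\widehat Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\sA}{\mathsf A}
\newcommand{\sL}{\mathsf L}
\newcommand{\sG}{\mathsf G}
\newcommand{\sM}{\mathsf M}

\begin{document}

\title{Nonlinear instability of $Z$-pinch in plasma: Viscous case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
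A $z$-pinch is a plasma column that is kept away from the wall by the magnetic field of its own axial current. Bian, Guo and Tice proved its linear instability for the viscous compressible MHD equations with a free plasma-vacuum boundary. We prove that every $z$-pinch with bounded current density is unstable for the full nonlinear problem. Most perturbations of size $\iota$ acquire a fixed amount of kinetic energy at time $\Lambda^{-1}\log(1/\iota)+O(1)$, where $\Lambda$ is the largest linear growth rate, and none does so earlier. The same holds in any geometry for every static equilibrium that violates the energy principle. We also prove local well-posedness near the equilibrium without compatibility conditions, and show that every growing mode generates an exact solution. For a class of profiles containing that of Bian, Guo and Tice, the shape of the column is itself unstable.
\end{abstract}

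\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The problem in Eulerian coordinates}

We study a viscous, perfectly conducting plasma that a vacuum separates from the wall of its vessel. The vessel $\mathcal O$ is a smooth bounded domain in $\mathbb R^3$ or in $\mathbb R^2\times(\mathbb R/2\pi\mathbb Z)$. The plasma fills $\Omega(t)\Subset\mathcal O$, with boundary $\Sigma(t)$ and outer normal $n$, and the vacuum fills $\Omega^v(t)=\mathcal O\setminus\overline{\Omega(t)}$. The density $\varrho$, the velocity $u$ and the magnetic fields $b$, $\widehat b$ satisfy
\begin{equation}\label{mhd}
\begin{cases}
\partial_t\varrho+\dv(\varrho u)=0,\quad \partial_tb=\curl(u\times b),\quad \dv b=0&\text{in }\Omega(t),\\
\varrho(\partial_tu+u\cdot\nabla u)+\nabla(A\varrho^\gamma+\frac12|b|^2)-\dv\mathbb S(\nabla u)=b\cdot\nabla b&\text{in }\Omega(t),\\
\dv\widehat b=0,\quad\curl\widehat b=0&\text{in }\Omega^v(t),\\
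\mathcal V=u\cdot n,\quad b\cdot n=\widehat b\cdot n=0&\text{on }\Sigma(t),\\
(A\varrho^\gamma+\frac12|b|^2-\frac12|\widehat b|^2)n=\mathbb S(\nabla u)n&\text{on }\Sigma(t),\\
\widehat b\text{ is tangent to }\partial\mathcal O.
\end{cases}
\end{equation}
Here $\mathcal V$ is the normal velocity of $\Sigma(t)$ and
\[
\mathbb S(G)=\varepsilon\big(G+G^T-\tfrac23(\tr G)I\big)+\delta(\tr G)I .
\]
The constants $A>0$, $\gamma>1$, $\varepsilon>0$ and $\delta\ge0$ are arbitrary. The vacuum equations determine $\widehat b$ only up to finitely many parameters. We close the system by keeping constant in time either the circulations of $\widehat b$ (prescribed currents) or its fluxes. All results hold for both choices.

\subsection{Background}

The linear theory of the pinch goes back to Kruskal-Schwarzschild \cite{KS}, to the energy principle of Bernstein-Frieman-Kruskal-Kulsrud \cite{BFKK}, and to the stability criteria of Kadomtsev \cite{Kad}. Bian-Guo-Tice gave rigorous proofs of linear instability in the inviscid case \cite{BGT1} and in the viscous case \cite{BGT2}. For $\varepsilon,\delta>0$ and an admissible $C^{2,1}$ pressure, the main theorem of \cite{BGT2} provides growing modes, a largest growth rate $\Lambda$, and an a priori bound of order $e^{\Lambda t}$ for $H^2$ solutions of the linearized system. The existence of such solutions for general data is left open there.

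Bian \cite{Bian} recently passed from linear to nonlinear instability for inviscid plasma columns. That method works in spaces of analytic functions and constructs particular solutions as convergent series, so that it needs no existence theory. For viscous non-resistive MHD without a vacuum, nonlinear Rayleigh-Taylor instability was proved by Jiang-Jiang \cite{JJ} and Wang \cite{Wang}.

Concerning well-posedness, Secchi-Trakhinin \cite{ST} treated the ideal plasma-vacuum problem when the two magnetic fields are not collinear on the interface, a condition that the $z$-pinch violates. Gui-Wang-Wang \cite{GWW} treated the Navier-Stokes equations with a density that vanishes on a free boundary. For the Navier-Stokes equations with vacuum and no free boundary, initial compatibility conditions were removed in \cite{GLLZ,Huang}. We know of no earlier nonlinear instability theorem for \eqref{mhd}.

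\section{Steady states and main results}

\subsection{Static equilibria and the $z$-pinch}

\begin{defi}\label{steady}
A steady state consists of a smooth domain $\Omega\Subset\mathcal O$, with boundary $\Sigma$ and connected complement $\Omega^v=\mathcal O\setminus\overline\Omega$, a Lipschitz pressure $p$ that is positive in $\Omega$, a Lipschitz field $B$ in $\Omega$, and a field
\[
\hB\in\mathcal H:=\{Q\in L^2(\Omega^v):\ \dv Q=0,\ \curl Q=0,\ Q\text{ is tangent to }\partial\Omega^v\}.
\]
With $p_*=p+\frac12|B|^2$ and $\widehat p_*=\frac12|\hB|^2$, we require $\nabla p_*=B\cdot\nabla B$ and $\dv B=0$ in $\Omega$, and $B\cdot n=0$ and $p_*=\widehat p_*$ on $\Sigma$. The density is $\rho=(p/A)^{1/\gamma}$.

A $z$-pinch is a steady state with $\mathcal O=\{r<r_w\}$, $\Omega=\{r<r_0\}$ in $\mathbb R^2\times(\mathbb R/2\pi\mathbb Z)$ and
\[
B=B_\theta(r)e_\theta,\qquad p'=-\frac{B_\theta(rB_\theta)'}{r},\qquad p(r_0)=0,\qquad \hB=B_\theta(r_0)\frac{r_0}{r}e_\theta ,
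\]
where $B_\theta$ is Lipschitz and $B_\theta(0)=0$.
\end{defi}

The space $\mathcal H$ has finite dimension and consists of smooth fields. Nothing is assumed about the rate at which $\rho$ vanishes on $\Sigma$.

\subsection{The system in Lagrangian coordinates}

We use the spaces of vector fields
\[
H=L^2(\Omega,\rho\,dx),\qquad V=H^1(\Omega),\qquad W=W^{2,4}(\Omega).
\]
Let $Y\subset V'$ be the Banach space of functionals $\psi\mapsto\int_\Omega f_1\cdot\psi+\int_\Sigma f_2\cdot\psi$ with $f_1\in L^4(\Omega)$ and $f_2\in W^{3/4,4}(\Sigma)$. We extend fields from $\Omega$ to $\mathcal O$ by a fixed linear operator that is bounded in $H^1$ and $W^{2,4}$, and whose values vanish near the wall.

Write the flow map as $h=\mathrm{id}+g$, and put $v=u\circ h$, $F=I+\nabla g$, $J=\det F$, where $(\nabla g)_{ij}=\partial_jg_i$. For small $g\in W$, the map $h$ is a $C^1$ diffeomorphism of $\mathcal O$. The mass and induction equations integrate to
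\[
\varrho\circ h=J^{-1}\rho(1+\kappa_1),\qquad b\circ h=J^{-1}F(B+\kappa_2),
\]
with $\kappa_1,\kappa_2$ independent of time.

In the vacuum let $\omega=F^T(\widehat b\circ h)$ and $M=JF^{-1}F^{-T}$. The equations say that $\omega$ is curl free, and that $M\omega$ is divergence free and tangent to $\partial\Omega^v$. Set $\mathcal G=\nabla H^1(\Omega^v)$ for prescribed currents and $\mathcal G=\nabla H^1(\Omega^v)\oplus\mathcal H$ for prescribed fluxes. The $L^2$ orthogonal projection $P$ onto $\mathcal G$ is bounded on $W^{1,4}(\Omega^v)$, by regularity for the Neumann problem. If the currents or fluxes are those of $\hB+\kappa_3\in\mathcal H$, the conditions on $\omega$ are $\omega-\hB-\kappa_3\in\mathcal G$ and $P(M\omega-\hB-\kappa_3)=0$. Hence
\begin{equation}\label{vac}
\widehat b\circ h=F^{-T}\big(I+P(M-I)\big)^{-1}(\hB+\kappa_3).
\end{equation}

The phase space $X$ consists of the triples $U=(g,v,\kappa)$ with
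\[
g\in W,\quad v\in V,\quad \kappa_1,\kappa_2\in W^{1,4}(\Omega),\quad \dv\kappa_2=0,\quad \kappa_2\cdot n=0,\quad\kappa_3\in\mathcal H .
\]
Its norm is denoted by $\|\cdot\|$. Thus the shape, velocity, density, magnetic field and currents may all be perturbed. The momentum equation and the stress condition become
\begin{equation}\label{lag}
\partial_tg=v,\qquad \partial_t\kappa=0,\qquad(1+\kappa_1)\partial_t(\rho v)+\cD(g)v+\cE(g,\kappa)=0\quad\text{in }V',
\end{equation}
where, with $\varrho,b,\widehat b$ evaluated at $h$,
\begin{align*}
\langle\cD(g)v,\psi\rangle&=\int_\Omega J\,\mathbb S(\nabla vF^{-1}):(\nabla\psi F^{-1}),\\
\langle\cE(g,\kappa),\psi\rangle&=\int_\Omega\Big[b\otimes(B+\kappa_2)-\big(A\varrho^\gamma+\tfrac12|b|^2\big)\cof F\Big]:\nabla\psi+\int_\Sigma\tfrac12|\widehat b|^2\,\psi\cdot(\cof F)n .
\end{align*}

Fix $\alpha=9/10$. For a Banach space $Z_0$, let $\cC_T(Z_0)$ be the space of $f\in C([0,T];Z_0)$ with finite norm
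\[
\sup_{t}\|f(t)\|_{Z_0}+\sup_{0<s<t\le T}\Big(\frac{s}{t-s}\Big)^\alpha\|f(t)-f(s)\|_{Z_0}.
\]
For $Z_1\subset Z_0$, the space $\cC_T(Z_0,Z_1)$ is obtained by also requiring $f\in C((0,T];Z_1)$ and adding $\sup_t t^\alpha\|f(t)\|_{Z_1}$ to the norm. Put
\[
\mathbb F_T=\cC_T(V',Y),\qquad \mathbb E_T=\{v\in\cC_T(V,W):\ \partial_t(\rho v)\in\mathbb F_T\}.
\]

\begin{defi}
A solution is a continuous curve $U$ in $X$ that satisfies \eqref{lag} and has the following property: for each $t_0$ in its time interval, except the right endpoint, $v(t_0+\cdot)\in\mathbb E_T$ for some $T>0$.
\end{defi}

For positive times the solutions below have $v\in W^{2,4}$ and $\partial_t(\rho v)\in L^4$. The momentum equation therefore holds almost everywhere, and the stress condition holds in the sense of traces.

\subsection{The energy and main results}

{\bf Notations:} Let $Rg=B\cdot\nabla g-B\dv g$ and $\hQ g=P\curl(g\times\hB)$. Define the bilinear forms
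\[
\cJ(g,\psi)=\int_\Omega\rho\, g\cdot\psi,\qquad D(g,\psi)=\int_\Omega\mathbb S(\nabla g):\nabla\psi,
\]
\begin{equation}\label{energy}
\begin{split}
E(g,\psi)={}&\int_\Omega\Big[\gamma p\dv g\dv\psi+Rg\cdot R\psi+\nabla p_*\cdot(\psi\dv g-\psi\cdot\nabla g)\Big]\\
&+\int_\Sigma(\psi\cdot n)\,g\cdot\nabla\widehat p_*+\int_{\Omega^v}\hQ g\cdot\hQ\psi .
\end{split}
\end{equation}
We write $E(g)=E(g,g)$, and likewise for the other forms. We also regard $D$ and $E$ as operators from $V$ to $V'$. The quantity $\frac12E(g)$ is the potential energy of the energy principle. Set
\[
q_s=s^2\cJ+sD+E .
\]
A \emph{growing mode} with \emph{growth rate} $\mu>0$ is a nonzero $\varphi\in V$ with $q_\mu(\varphi,\cdot)=0$. We will see that $\varphi\in W$, and we write $\Phi=(\varphi,\mu\varphi,0)\in X$.

\begin{thm}\label{thmA}
For every steady state the following hold.
\begin{itemize}
\item[1)] There are $\tau,R_0>0$ such that each $U_0\in X$ with $\|U_0\|<R_0$ is the initial value of a unique solution on $[0,\tau]$. The map $U_0\mapsto U\in C([0,\tau];X)$ is analytic. Its derivative at $0$ is given by a strongly continuous semigroup $S(t)$ on $X$, which solves the linearized problem.
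\item[2)] If $E(g)<0$ for some $g\in V$, there is a largest growth rate $\Lambda>0$. There are also $\Lambda'<\Lambda$ and a finite rank projection $\Pi$ onto the span of the vectors $\Phi$ with rate $\Lambda$ such that
\[
\|S(t)-e^{\Lambda t}\Pi\|\le Ce^{\Lambda't},\qquad t\ge0 .
\]
\end{itemize}
\end{thm}

The next theorem is the main result. The quantity $\|v\|_H^2$ is comparable to the kinetic energy of the plasma.

\begin{thm}\label{thmB}
Consider any $z$-pinch or, more generally, any steady state with $E(g)<0$ for some $g\in V$.
\begin{itemize}
\item[1)] There are $c,C>0$ such that, as long as $\|U_0\|e^{\Lambda t}\le c$, the solution with datum $U_0$ exists and
\begin{equation}\label{close}
\|U(t)\|\le C\|U_0\|e^{\Lambda t},\qquad \|U(t)-S(t)U_0\|\le C\|U_0\|^2e^{2\Lambda t}.
\end{equation}
\item[2)] If $\Pi U_0\ne0$, there is $\vartheta>0$ such that, for all small $\iota>0$, the solution with datum $\iota U_0$ satisfies
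\[
\|v(T_\iota)\|_H\ge\vartheta\qquad\text{at a time}\qquad T_\iota=\Lambda^{-1}\log(1/\iota)+O(1).
\]
This applies to $U_0=(0,v_0,0)$ whenever $\cJ(v_0,\varphi)\neq0$ for some mode $\varphi$ with rate $\Lambda$. In particular one can take $v_0\in C_c^\infty(\Omega)$.
\item[3)] Fix $\Phi$ with rate $\Lambda$ and $\|\Phi\|=1$. For every $N>0$ there are $\vartheta,\iota_0>0$ with the following property. Let $0<\iota<\iota_0$, $\|U_0\|\le\iota$ and $0\le T\le N\log(1/\iota)$. Then, for all $a\in[-\iota,\iota]$ outside one interval of length $e^{-\Lambda T}$, the solution with datum $U_0+a\Phi$ reaches $\|v(t)\|_H\ge\vartheta$ at some time $t\le T$.
\item[4)] For every growing mode, with any rate $\mu>0$, there is a solution on an interval $(-\infty,t_0]$ with $\|U(t)-e^{\mu t}\Phi\|=o(e^{\mu t})$ as $t\to-\infty$.
\end{itemize}
\end{thm}

Thus no perturbation of size $\iota$ escapes before time $\Lambda^{-1}\log(1/\iota)-O(1)$. On each segment in 3), the fraction of data that have not escaped by time $T=\Lambda^{-1}\log(1/\iota)+t$ is at most $e^{-\Lambda t}$.

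For a $z$-pinch, let $\mu_{m,k}$ be the largest growth rate among modes with wave numbers $(m,k)\in\mathbb Z^2$ in $(\theta,z)$. Put $\mu_{m,k}=0$ if there is no such mode.

\begin{thm}\label{thmC}
For every $z$-pinch the following hold.
\begin{itemize}
\item[1)] There is no growing mode with $k=0$. For $m=0$ and each $k\ne0$ there are infinitely many independent growing modes.
\item[2)] Let $m\ne0$. If $2rp'+m^2B_\theta^2\ge0$ a.e., then $\mu_{m,k}=0$ for all $k$. Otherwise there is $k_m\ge1$ such that $\mu_{m,k}>0$ exactly when $|k|\ge k_m$. The second case always occurs for $|m|=1$.
\item[3)] We have $\mu_{m,k}\le C(1+m^2+k^2)^{-1}$, and $\mu_{m,k}\ge c_mk^{-2}$ with $c_m>0$ whenever $\mu_{m,k}>0$.
\item[4)] Assume in addition that
\begin{equation}\label{edge}
p'+\frac{2\gamma pB_\theta^2}{r(\gamma p+B_\theta^2)}\le0\quad\text{for a.e. $r$ near $r_0$}.
\end{equation}
Then for each $k\ne0$ there are $\mu>0$ and a solution on an interval $(-\infty,t_0]$ that tends to $0$ in $X$ as $t\to-\infty$, and whose interface satisfies, uniformly on $\Sigma(t)$,
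\[
r=r_0+e^{\mu t}\cos kz+o(e^{\mu t}).
\]
Hence arbitrarily small perturbations produce a neck of fixed depth.
\end{itemize}
\end{thm}

\begin{rmk}
Theorems \ref{thmB} and \ref{thmC} show that every $z$-pinch has both a nonlinear sausage instability ($m=0$) and a nonlinear kink instability ($|m|=1$). The admissibility condition of \cite{BGT2}, namely $p'\le0$ near $r_0$ and $p/p'\to0$, implies \eqref{edge}. Condition \eqref{edge} is used only for the shape of the interface, and we do not know whether it can be dropped there. The sign criterion in 2) is Kadomtsev's \cite{Kad}, and its sufficiency for viscous instability at large $|k|$ is in \cite{BGT2}. By 1), the value $k=0$ has to be excluded from the main theorem of the arXiv version of \cite{BGT2}.
\end{rmk}

\begin{rmk}\label{converse}
If $E\ge0$, then part 1) of Theorem \ref{thmB} holds with any $\sigma>0$ in place of $\Lambda$. So the energy principle is the exact criterion for nonlinear instability on the time scale $\log(1/\iota)$.
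\end{rmk}

There are three main difficulties. First, the momentum equation degenerates on $\Sigma$ at an unknown rate. We estimate $\partial_t(\rho v)$ in $L^4$ using only the spectral theorem in $H$, and then recover two space derivatives from an elliptic problem that does not degenerate. Second, $g$ is not smoothed, so $S(t)$ is not compact, and the variational bound for $\Lambda$ lives in a norm too weak for the nonlinear terms. We show that the plasma and the vacuum together form a coercive elliptic system. This implies that $S(t)$ has essential spectral radius at most one on $X$. Third, a mode could grow inside the plasma without moving its boundary. We show that this cannot happen for all modes, by combining a completeness inequality with an ODE argument at the edge.

\section{Local solvability of the nonlinear problem}

\subsection{Linearization and elliptic estimates}

Integration by parts gives
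\begin{equation}\label{Qid}
\int_{\Omega^v}\hQ\psi\cdot Q=\int_\Sigma(\psi\cdot n)\,\hB\cdot Q\qquad\text{for }\psi\in V,\ Q\in\mathcal G\cap H^1(\Omega^v).
\end{equation}

\begin{lem}\label{linearize}
Near the origin, $g\mapsto\cD(g)$ is analytic from $W$ to $\mathcal L(V,V')\cap\mathcal L(W,Y)$, and $(g,\kappa)\mapsto\cE(g,\kappa)$ is analytic with values in $Y$. We have $\cD(0)=D$, $\cE(0,0)=0$ and $\partial_g\cE(0,0)=E$. The form $E$ is bounded and symmetric on $V$. Moreover
\begin{equation}\label{korn}
D(g)+\cJ(g)\ge c\|g\|_V^2,\qquad sD(g)+E(g)+C_s\cJ(g)\ge c_s\|g\|_V^2,
\end{equation}
with positive constants that are locally uniform in $s>0$.
\end{lem}

\begin{proof}
The space $W^{1,4}$ is a Banach algebra contained in $L^\infty$, and $\psi\mapsto\int_\Omega G:\nabla\psi$ belongs to $Y$ if $G\in W^{1,4}$. With \eqref{vac}, this gives analyticity. The equilibrium equations give $\cE(0,0)=0$.

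The first variations of $b\circ h$, of the total pressure and of $\cof F$ are
\[
Rg,\qquad -\gamma p\dv g+B\cdot Rg,\qquad C_g:=(\dv g)I-\nabla g^T .
\]
Since $\nabla\hB$ is symmetric, the first variation of $-M\hB$ is $\curl(g\times\hB)+\nabla(g\cdot\hB)$. By \eqref{vac}, that of $\widehat b\circ h$ is $\hQ g+g\cdot\nabla\hB$. Therefore $\langle\partial_g\cE(0,0)g,\psi\rangle$ equals
\[
\int_\Omega\big[\gamma p\dv g\dv\psi+Rg\cdot R\psi-p_*C_g:\nabla\psi\big]+\int_\Sigma\big[p_*\psi\cdot C_gn+(\psi\cdot n)(\hB\cdot\hQ g+g\cdot\nabla\widehat p_*)\big].
\]
The rows of $C_g$ are divergence free. Integrating by parts and using \eqref{Qid}, we obtain \eqref{energy}.

For smooth $g$ and $\psi$,
\[
E(g,\psi)-E(\psi,g)=\int_\Omega\nabla p_*\cdot\curl(\psi\times g)+\int_\Sigma\big[(\psi\cdot n)g-(g\cdot n)\psi\big]\cdot\nabla\widehat p_* .
\]
The first integral depends only on the trace of $p_*$, so we may replace $p_*$ by a smooth extension of $\widehat p_*$. It then equals $\int_\Sigma n\cdot((\psi\times g)\times\nabla\widehat p_*)$, which cancels the second integral.

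The trace-free Korn inequality in dimension three \cite{Dain} states that
\[
\|g\|_V\le C\big\|\nabla g+\nabla g^T-\tfrac23(\dv g)I\big\|_{L^2}+C\|g\|_{L^2}.
\]
By \eqref{energy} and the trace inequality, $E(g)\ge-C\|g\|_{L^2}\|g\|_V$. Finally, $V\subset L^2$ is compact and $L^2\subset H$ is injective, so $\|g\|_{L^2}\le \epsilon\|g\|_V+C_\epsilon\|g\|_H$ for every $\epsilon>0$. These three facts give \eqref{korn}.
\end{proof}

We use the classical $L^p$ estimate for natural boundary value problems in the following form. Let $\mathfrak B$ be a sesquilinear form on $H^1(\Omega;\mathbb C^d)$, given by the integral over $\Omega$ of a first order expression with Lipschitz coefficients. Suppose that $\operatorname{Re}\mathfrak B(f,f)\ge c\|f\|_{H^1}^2-C_0\|f\|_{L^2}^2$ for all $f\in H^1$. Then
\begin{equation}\label{adn}
\|f\|_{W^{2,4}}\le C\big(\|\mathfrak B(f,\cdot)\|_Y+\|f\|_{L^4}\big)\qquad\text{for all }f\in W^{2,4}.
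\end{equation}
If the coefficients are smooth and $C_0=0$, then $f\mapsto\mathfrak B(f,\cdot)$ is an isomorphism from $W^{2,4}$ to $Y$. This is the theory of \cite{ADN}, because coercivity on all of $H^1$ implies ellipticity and the complementing condition. Lipschitz coefficients $a$ can be frozen, since locally $\|(a-a(x_0))\nabla f\|_{W^{1,4}}\le C(\operatorname{osc}a)\|f\|_{W^{2,4}}+C\|f\|_{W^{1,4}}$.

By \eqref{korn}, the operator $\sA=D+\rho$ is an isomorphism from $V$ to $V'$. It is also an isomorphism from $W$ to $Y$, being an injective compact perturbation of $D+1$.

\subsection{The degenerate parabolic problem}

The weighted H\"older spaces, and the first estimate in the next proof, come from the theory of analytic semigroups \cite[Section 4.3]{Lun}.

\begin{lem}\label{parabolic}
Let $T\le1$, $f\in\mathbb F_T$ and $v_0\in V$. The problem $\partial_t(\rho v)+Dv=f$, $v(0)=v_0$ has a unique solution $v\in\mathbb E_T$. It satisfies $\partial_t(\rho v)\in L^4(\Omega)$ for $t>0$ and
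\[
\|v\|_{\mathbb E_T}\le C(\|f\|_{\mathbb F_T}+\|v_0\|_V),
\]
with $C$ independent of $T$.
\end{lem}

\begin{proof}
After multiplying by $e^{-t}$ we may replace $D$ by $\sA$. Normalize $\|f\|_{\mathbb F_T}+\|v_0\|_V=1$. Let $\sL\ge1$ be the self-adjoint operator in $H$ defined by the form $D+\cJ$. It has compact resolvent, $\rho\sL=\sA$ on its domain, and $\|\sL^{1/2}\cdot\|_H$ is an equivalent norm on $V$. By the spectral theorem, $\|\sL^\beta e^{-t\sL}\|_{\mathcal L(V)}\le C_\beta t^{-\beta}$ for $\beta\ge0$.

Put $\tilde f=\sA^{-1}f\in\cC_T(V,W)$ and $K(t)=\sL e^{-t\sL}$. Expansion in eigenfunctions of $\sL$ shows that the only possible solution is $v=\tilde f+y$, where
\[
y(t)=e^{-t\sL}(v_0-\tilde f(t))+\int_0^tK(t-\sigma)(\tilde f(\sigma)-\tilde f(t))\,d\sigma .
\]
It also shows that this $v$ solves the problem, with $\partial_t(\rho v)=-\sA y$, if $y$ is continuous in $V$. So it suffices to bound $y$ in $\cC_T(V,W)$ and to check that $\sA y\in L^4$.

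For $0<s<t$ and $d=t-s$ we have
\begin{align*}
y(t)-y(s)={}&(e^{-t\sL}-e^{-s\sL})(v_0-\tilde f(s))+e^{-d\sL}(\tilde f(s)-\tilde f(t))+\int_s^tK(t-\sigma)(\tilde f(\sigma)-\tilde f(t))\,d\sigma\\
&+\int_0^s\big(K(t-\sigma)-K(s-\sigma)\big)(\tilde f(\sigma)-\tilde f(s))\,d\sigma .
\end{align*}
In $V$, the first term is at most $C\min(1,d/s)$, and the next two are at most $C(d/s)^\alpha$. Since $\|K'(t)\|\le Ct^{-2}$, the last is at most
\[
Cd\int_0^s\frac{(s-\sigma)^{\alpha-1}\sigma^{-\alpha}}{t-\sigma}\,d\sigma=\frac{C\pi}{\sin\pi\alpha}\Big(\frac dt\Big)^\alpha .
\]
This bounds the H\"older seminorm. Next, for $0\le\beta<\alpha$,
\begin{equation}\label{smooth}
\|\sL^\beta y(t)\|_V\le Ct^{-\beta}+C\int_0^t(t-\sigma)^{\alpha-\beta-1}\sigma^{-\alpha}\,d\sigma\le Ct^{-\beta}.
\end{equation}
The integral in the definition of $y$ is at most $C\int_0^1(1-\sigma)^{-1}\|\tilde f(\sigma t)-\tilde f(t)\|_V\,d\sigma$. This tends to zero with $t$ by dominated convergence. Hence $y\in\cC_T(V)$ and $v(0)=v_0$.

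Multiplication by $\rho$ is bounded from $H$ to $L^2$ and from $V$ to $L^6$. By complex interpolation it is bounded from $[H,V]_{3/4}$, which is the domain of $\sL^{3/8}$, to $L^4$. Therefore
\[
\|y\|_W\le C\|\sA y\|_{L^4}=C\|\rho\sL y\|_{L^4}\le C\|\sL^{11/8}y\|_H\le C\|\sL^{7/8}y\|_V\le Ct^{-7/8}\le Ct^{-\alpha}.
\]
Continuity in $W$ for $t>0$ follows by interpolating between continuity in $V$ and \eqref{smooth} with $7/8<\beta<\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}, part 1)]
Write $\mathcal Iv(t)=\int_0^tv$. The bound on $t^\alpha\|v(t)\|_W$ gives
\begin{equation}\label{integral}
\|\mathcal Iv\|_{\cC_T(W)}\le CT^{1-\alpha}\|v\|_{\mathbb E_T}.
\end{equation}
A bounded multilinear map acts on the spaces $\cC_T(\cdot)$ with the same norm. Hence maps that are analytic near $0$ act analytically on small balls of these spaces, uniformly in $T$. Also, multiplication by $\kappa_1\in W^{1,4}$ is bounded on $V$, $V'$ and $Y$. By Lemma \ref{linearize}, the map
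\[
(v,U_0)\mapsto\Big((1+\kappa_1)\partial_t(\rho v)+\cD(g_0+\mathcal Iv)v+\cE(g_0+\mathcal Iv,\kappa),\ v(0)-v_0\Big)
\]
is therefore analytic from a neighborhood of $0$ in $\mathbb E_T\times X$ to $\mathbb F_T\times V$. Its derivative in $v$ at the origin is $v\mapsto(\partial_t(\rho v)+Dv+E\mathcal Iv,\,v(0))$. By Lemma \ref{parabolic} and \eqref{integral}, this is an isomorphism for some small $T=\tau$. The implicit function theorem gives a solution that depends analytically on $U_0$. Its derivative at $0$ is the unique solution of
\begin{equation}\label{lin}
\partial_tg=v,\qquad\partial_t\kappa=0,\qquad\partial_t(\rho v)+Dv+Eg+E'\kappa=0,
\end{equation}
where $E'=\partial_\kappa\cE(0,0)$. Iterating in time defines the semigroup $S(t)$.

Let $v^1,v^2\in\mathbb E_T$ solve \eqref{lag} with the same small datum. We do not assume that they are small. For small $T$, Lemma \ref{parabolic} and \eqref{integral} give
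\[
\|v^1-v^2\|_{\mathbb E_T}\le C\Big(\|U_0\|+T^{1-\alpha}\big(1+\|v^1\|_{\mathbb E_T}+\|v^2\|_{\mathbb E_T}\big)\Big)\|v^1-v^2\|_{\mathbb E_T}.
\]
So $v^1=v^2$ for a short time. If $R_0$ is small, the constructed solution stays small on $[0,\tau]$, and this argument applies at each of its times. Uniqueness follows by continuity.
\end{proof}

\section{Growth of the linearized semigroup}

\subsection{Counting the growing modes}

We call a closed subspace $V_*\subset V$ \emph{reducing} if it has a closed complement that is orthogonal to it for $\cJ$, $D$ and $E$. The \emph{index} of a form is the supremum of the dimensions of the subspaces on which it is negative definite. The next lemma is a version of the Kelvin-Tait-Chetaev theorem. We prove it by applying the modified variational problem of Guo-Tice \cite{GT} at every min-max level.

\begin{lem}\label{count}
Let $V_*$ be reducing and $s>0$. The number of growth rates larger than $s$ of modes in $V_*$, counted with multiplicity, is finite and equals the index of $q_s$ on $V_*$. The total number of growth rates in $V_*$ equals the index of $E$ on $V_*$.
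\end{lem}

\begin{proof}
By \eqref{korn} and the compactness of $V\subset H$, the form $sD+E$ on $V_*$ has discrete eigenvalues $\nu_j(s)\to\infty$ relative to $\cJ$. By the min-max formula and \eqref{korn}, each $\nu_j$ is continuous and nondecreasing in $s>0$. So $s^2+\nu_j(s)$ increases strictly to $+\infty$. It has a zero beyond $s$ exactly when it is negative at $s$, and these zeros are the growth rates. Finally, the index of $q_s$ increases to that of $E$ as $s\downarrow0$.
\end{proof}

We can choose bases of the spaces of modes so that
\begin{equation}\label{orth}
(\mu_i+\mu_j)\cJ(\varphi_i,\varphi_j)+D(\varphi_i,\varphi_j)=\delta_{ij}.
\end{equation}
For $\mu_i\ne\mu_j$ this follows from $(q_{\mu_i}-q_{\mu_j})(\varphi_i,\varphi_j)=0$. The fields $\varphi_j$ are linearly independent, because a finite sum $g=\sum c_j\varphi_j$ satisfies $\sum c_j^2=2\cJ(g,\sum\mu_jc_j\varphi_j)+D(g)$.

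\subsection{The coupled elliptic problem}

In the rest of this section the spaces are complexified.

\begin{lem}\label{fredholm}
If $\operatorname{Re}\lambda>0$, then $\lambda\sA+E:W\to Y$ is a Fredholm operator of index zero. Every growing mode belongs to $W$.
\end{lem}

\begin{proof}
Let $g\in W$. Write $\hQ g=\nabla\Psi+Q_0$, where $Q_0\in\mathcal H$ and $\Psi\in W^{2,4}(\Omega^v)$ has mean zero. We transfer $\Psi$ to $\Omega$. Let $\Theta$ be the normal reflection of an inner collar of $\Sigma$ onto an outer collar. Let $\chi_0$ be a cutoff supported in the inner collar and equal to $1$ near $\Sigma$, and put $\tilde\Psi=\chi_0\,(\Psi\circ\Theta)$. Choose a smooth symmetric positive definite matrix $G$ on $\overline\Omega$ that equals $|\det\nabla\Theta|\,(\nabla\Theta)^{-1}(\nabla\Theta)^{-T}$ on the support of $\chi_0$. With $\hB$ extended smoothly to $\Omega$, define
\[
\mathfrak c(\psi,\chi)=\int_\Sigma(\psi\cdot n)\,\hB\cdot\nabla\chi=-\int_\Omega\curl(\psi\times\hB)\cdot\nabla\chi .
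\]
This depends only on the trace of $\chi$, since $\hB$ is tangent to $\Sigma$. We apply \eqref{Qid} to $\psi$ with $Q=\hQ g$, and to $g$ with $Q=\nabla((\chi_0\chi)\circ\Theta^{-1})$. This gives
\begin{equation}\label{two}
\int_{\Omega^v}\hQ g\cdot\hQ\psi=\mathfrak c(\psi,\tilde\Psi)+\int_\Sigma(\psi\cdot n)\hB\cdot Q_0,\qquad
\int_\Omega G\nabla\tilde\Psi\cdot\nabla\chi-\mathfrak c(g,\chi)=\int_\Omega f\chi ,
\end{equation}
where $f$ comes from derivatives of $\chi_0$ and $\|f\|_{L^4}\le C\|\Psi\|_{W^{1,4}}$.

On $H^1(\Omega;\mathbb C^4)$ consider the form
\[
\mathfrak B\big((g,\tilde\Psi),(\psi,\chi)\big)=\lambda D(g,\bar\psi)+\int_\Omega\big[\gamma p\dv g\dv\bar\psi+Rg\cdot R\bar\psi+G\nabla\tilde\Psi\cdot\nabla\bar\chi\big]+\mathfrak c(\bar\psi,\tilde\Psi)-\mathfrak c(g,\bar\chi).
\]
On the diagonal the last two terms have purely imaginary sum. By Korn's inequality, \eqref{adn} applies to $\mathfrak B$. Comparing $\mathfrak B$ with \eqref{energy} by means of \eqref{two}, we obtain
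\[
\|g\|_W\le C\big(\|(\lambda\sA+E)g\|_Y+\|g\|_{W^{1,4}}+\|\Psi\|_{W^{1,4}}\big).
\]
The maps $g\mapsto g$ and $g\mapsto\Psi$ are compact from $W$ to $W^{1,4}$. Hence $\lambda\sA+E$ has closed range and finite dimensional kernel. Its Fredholm index is constant on the half plane, and it is invertible for large $|\lambda|$. So the index is zero.

For $\mu>0$, the operator $\mu^2\rho+\mu D+E:W\to Y$ is a compact perturbation of $\mu\sA+E$ and also has index zero. Let $N_W\subset N_V$ be its kernels in $W$ and in $V$. By symmetry $N_V$ annihilates its range, and $N_V$ embeds in $Y'$. Thus $\dim N_V$ is at most the codimension of the range, which is $\dim N_W$. Hence $N_V=N_W$.
\end{proof}

\subsection{Exponential splitting}

\begin{prop}\label{split}
Suppose that $\sigma>0$ is not a growth rate. Let $X_u$ be the span of the vectors $\Phi_j$ with $\mu_j>\sigma$. Then $X_u$ has a closed invariant complement $X_s$, and $\|S(t)|_{X_s}\|\le Ce^{\sigma_-t}$ for some $\sigma_-<\sigma$.
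\end{prop}

\begin{proof}
Let $\sG=\sA^{-1}E\in\mathcal L(W)$. By Lemma \ref{fredholm}, the spectrum of $-\sG$ in the Calkin algebra lies in $\{\operatorname{Re}\lambda\le0\}$. So $e^{-\tau\sG}$ has essential spectral radius at most $1$. For a solution of \eqref{lin}, the function $y=g+\sA^{-1}\rho v$ satisfies
\[
\partial_ty+\sG y=(I+\sG)\sA^{-1}\rho v-\sA^{-1}E'\kappa .
\]
The operator $\sA^{-1}\rho:V\to W$ is compact, and $\sup_{t\le\tau}\|v(t)\|_V\le C\|U_0\|$. Also $\|v(\tau)\|_W\le C\|U_0\|$, and $W\subset V$ is compact. Duhamel's formula now shows that, up to a compact operator, $S(\tau)$ is
\[
(g_0,v_0,\kappa)\mapsto\Big(e^{-\tau\sG}g_0-\int_0^\tau e^{-t\sG}\sA^{-1}E'\kappa\,dt,\ 0,\ \kappa\Big).
\]
This operator is triangular, so $S(\tau)$ has essential spectral radius at most $1$.

For such a semigroup, the spectrum of the generator in $\{\operatorname{Re}\lambda\ge\sigma\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. On the complementary spectral subspace the growth bound is less than $\sigma$; see \cite[Corollary IV.2.11 and Theorem V.3.1]{EN}. It remains to identify these eigenvalues.

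An eigenvector has the form $(\varphi,\lambda\varphi,0)$ with $(\lambda^2\rho+\lambda D+E)\varphi=0$. Pairing with $\bar\varphi$ and taking imaginary parts gives
\[
\operatorname{Im}\lambda\,\big(2\operatorname{Re}\lambda\,\cJ(\varphi,\bar\varphi)+D(\varphi,\bar\varphi)\big)=0,
\]
so $\lambda$ is real and is a growth rate. A Jordan chain would give $(\lambda^2\rho+\lambda D+E)\varphi_1=-(2\lambda\rho+D)\varphi$, and pairing with $\bar\varphi$ shows that this is impossible. Conversely, every growing mode gives an eigenvector in $X$ by Lemma \ref{fredholm}.
\end{proof}

Part 2) of Theorem \ref{thmA} follows from Lemma \ref{count} and from Proposition \ref{split} with $\sigma$ slightly below $\Lambda$.

\section{Growing modes of the $z$-pinch}

\subsection{The energy in cylindrical coordinates}

For a $z$-pinch, $\nabla p_*=-r^{-1}B_\theta^2e_r$, and the same formula gives $\nabla\widehat p_*$ on $\Sigma$. For smooth $g$,
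\[
|Rg|^2=r^{-2}B_\theta^2\big[(\partial_\theta g_r-g_\theta)^2+(\partial_\theta g_z)^2\big]+B_\theta^2(\partial_rg_r+\partial_zg_z)^2 .
\]
After integration by parts in $\theta$ and $z$, the term with $\nabla p_*$ in $E(g)$ becomes
\[
-r^{-2}B_\theta^2\big(g_r^2+g_\theta^2-2g_\theta\partial_\theta g_r+2rg_r\partial_zg_z\big).
\]
Completing the square leaves a term $r^{-1}B_\theta^2\partial_r(g_r^2)$. We integrate it by parts in $r$, and its boundary value cancels the surface integral. The result agrees with the energy of \cite{BGT1,BGT2}:
\begin{equation}\label{cyl}
\begin{split}
E(g)=\int_\Omega\Big[&\gamma p(\dv g)^2+B_\theta^2\Big(\partial_rg_r-\frac{g_r}r+\partial_zg_z\Big)^2\\
&+\frac{B_\theta^2}{r^2}\big((\partial_\theta g_r)^2+(\partial_\theta g_z)^2\big)+\frac{2p'}rg_r^2\Big]+\|\hQ g\|_{L^2}^2 .
\end{split}
\end{equation}
Since $B_\theta/r$ and $p'/r$ are bounded, \eqref{cyl} extends to $V$, and $E(g)\ge-C\|g\|_{L^2}^2$.

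The forms $\cJ,D,E$ are invariant under translations and reflections in $\theta$ and $z$. So the Fourier subspaces are reducing. For $(m,k)\ne(0,0)$ each of them is the sum of two reducing subspaces: the fields
\[
g=\xi(r)\cos(m\theta+kz)\,e_r+\sin(m\theta+kz)\big(\zeta(r)e_\theta-\eta(r)e_z\big),
\]
and a translate of them. For these fields, \eqref{cyl} and \eqref{Qid} give
\begin{equation}\label{Emk}
\begin{split}
\frac{E(g)}{2\pi^2}=\int_0^{r_0}\Big[&\gamma p\Big(\xi'+\frac{\xi+m\zeta}r-k\eta\Big)^2+B_\theta^2\Big(\xi'-\frac\xi r-k\eta\Big)^2\\
&+\frac{m^2B_\theta^2}{r^2}\eta^2+\frac{2rp'+m^2B_\theta^2}{r^2}\xi^2\Big]r\,dr+c_{m,k}\,\xi(r_0)^2,
\end{split}
\end{equation}
where
\[
c_{m,k}=m^2B_\theta(r_0)^2\sup_\chi\frac{\chi(r_0)^2}{\int_{r_0}^{r_w}\big(\chi'^2+(m^2r^{-2}+k^2)\chi^2\big)r\,dr}.
\]

The equilibrium equation gives $r_0^2B_\theta(r_0)^2=4\int_0^{r_0}rp\,dr>0$. Hence $\Gamma=\gamma p+B_\theta^2$ is positive on $[0,r_0]$. For $m=0$, formula \eqref{Emk} becomes
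\begin{equation}\label{E0k}
\frac{E(g)}{2\pi^2}=\int_0^{r_0}\big[\Gamma(\xi'+\beta\xi-k\eta)^2-w\xi^2\big]r\,dr,\qquad
\beta=\frac1r-\frac{2B_\theta^2}{r\Gamma},\quad w=-\frac{2p'}r-\frac{4\gamma pB_\theta^2}{r^2\Gamma}.
\end{equation}
As in \cite{BGT1}, we compare with $r^{2\gamma}p$. We have $w\ge-2r^{-2\gamma-1}(r^{2\gamma}p)'$, and $r^{2\gamma}p$ is positive on $(0,r_0)$ and vanishes at $r_0$. Therefore
\begin{equation}\label{wpos}
w>0\text{ on a subset of positive measure of every interval }(r_1,r_0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmC}, parts 1)--3)]
We use Lemma \ref{count} throughout.

{\bf Case I: $k=0$.} For $m=0$ put $\xi=g_r$. Integrating the term with $p'$ in \eqref{cyl} by parts gives
\[
E(g)\ge\int_\Omega\Big[(\gamma-1)p\Big(\xi'+\frac\xi r\Big)^2+(p+B_\theta^2)\Big(\xi'-\frac\xi r\Big)^2\Big]\ge0 .
\]
For $m\ne0$, the choice $\chi=r^{-|m|}$ shows that $c_{m,0}\ge|m|B_\theta(r_0)^2$. Integration by parts in \eqref{Emk} gives
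\[
\frac{E(g)}{2\pi^2}\ge\int_0^{r_0}B_\theta^2\Big(\xi'^2+\frac{m^2-1}{r^2}\xi^2\Big)r\,dr+\big(c_{m,0}-B_\theta(r_0)^2\big)\xi(r_0)^2\ge0 .
\]

{\bf Case II: $m=0$ and $k\ne0$.} By \eqref{wpos} and the Lebesgue differentiation theorem, there are infinitely many $\xi\in C_c^\infty(0,r_0)$ with disjoint supports and $\int w\xi^2r\,dr>0$. Taking $k\eta=\xi'+\beta\xi$ and $\zeta=0$, we see that $E$ has infinite index.

{\bf Case III: $m\ne0$ and $k\ne0$.} If $2rp'+m^2B_\theta^2\ge0$ a.e., then \eqref{Emk} is nonnegative. Otherwise choose $\xi\in C_c^\infty(0,r_0)$ for which the last term of the integrand has negative integral. Take $k\eta=\xi'-\xi/r$ and $m\zeta=-2\xi$. Then $E(g)=-c+O(k^{-2})$, which is negative for large $|k|$. If $|k'|\ge|k|$, replacing $(k,\eta)$ by $(k',k\eta/k')$ does not increase \eqref{Emk}. So the unstable $k$ form a set $\{|k|\ge k_m\}$. For $|m|=1$, the function $2rp'+B_\theta^2=-(rB_\theta^2)'$ has negative integral.

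It remains to bound the rates. For fixed $m$ and $\xi$, the test fields of Cases II and III satisfy $E(g)\le-c$, $D(g)\le Ck^2$ and $\cJ(g)\le C$ for large $|k|$. Hence $q_s(g)<0$ for $s=c_mk^{-2}$ with $c_m$ small. Decreasing $c_m$ takes care of the finitely many other unstable $k$.

Conversely, a mode $\varphi$ with wave numbers $(m,k)$ satisfies $\|\varphi\|_V^2\ge c(m^2+k^2)\|\varphi\|_{L^2}^2$. By \eqref{korn}, $D(\varphi)\ge c(m^2+k^2)\|\varphi\|_{L^2}^2$ when $m^2+k^2$ is large. Since $\mu D(\varphi)\le-E(\varphi)\le C\|\varphi\|_{L^2}^2$ and $\mu\le\Lambda$, the upper bound follows.
\end{proof}

\subsection{Modes that move the interface}

The next lemma says that the growing modes account for all of the negative part of the energy.

\begin{lem}\label{complete}
Let $\varphi_j$ be the modes in a reducing subspace $V_*$, normalized by \eqref{orth}. Then
\[
\sum_j\mu_j\cJ(\psi,\varphi_j)^2\le\frac12\cJ(\psi)\quad\text{for }\psi\in H,\qquad
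-E(\psi)\le4\sum_j\frac{E(\psi,\varphi_j)^2}{\mu_j}\quad\text{for }\psi\in V_* .
\]
\end{lem}

\begin{proof}
Fix $s>0$, and let sums run over the finitely many $j$ with $l_j=\mu_j-s>0$. The function $g(t)=\sum c_je^{l_jt}\varphi_j$ solves $\rho g_{tt}+(2s\rho+D)g_t+q_s(g,\cdot)=0$. So $\cJ(g_t)+q_s(g)$ is nonincreasing. It tends to $0$ as $t\to-\infty$, and is therefore nonpositive at $t=0$. By \eqref{orth},
\[
q_s(\varphi_i,\varphi_j)=(q_s-q_{\mu_j})(\varphi_i,\varphi_j)=l_il_j\cJ(\varphi_i,\varphi_j)-l_j\delta_{ij}.
\]
Thus $q_s(g)=\cJ(g_t)-\sum l_jc_j^2$ at $t=0$. The two facts together give
\begin{equation}\label{half}
\cJ\Big(\sum l_jc_j\varphi_j\Big)\le\frac12\sum l_jc_j^2,\qquad q_s\Big(\sum c_j\varphi_j\Big)\le-\frac12\sum l_jc_j^2 .
\end{equation}
The first inequality, with $c_j=\cJ(\psi,\varphi_j)$ and the Cauchy-Schwarz inequality, yields $\sum l_j\cJ(\psi,\varphi_j)^2\le\frac12\cJ(\psi)$.

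By \eqref{half} and Lemma \ref{count}, these $\varphi_j$ span a maximal negative subspace for $q_s$ in $V_*$. So for $\psi\in V_*$ there are $c_j$ with $q_s(\psi+\sum c_j\varphi_j)\ge0$. Moreover,
\[
q_s(\psi,\varphi_j)=\Big(q_s-\frac s{\mu_j}q_{\mu_j}\Big)(\psi,\varphi_j)=l_j\Big(\frac{E(\psi,\varphi_j)}{\mu_j}-s\cJ(\psi,\varphi_j)\Big).
\]
Hence
\[
-q_s(\psi)\le\sum\Big(2c_jq_s(\psi,\varphi_j)-\frac{l_jc_j^2}2\Big)\le2\sum\frac{q_s(\psi,\varphi_j)^2}{l_j}\le4\sum\frac{E(\psi,\varphi_j)^2}{\mu_j}+2s^2\cJ(\psi).
\]
Letting $s\downarrow0$ proves both claims.
\end{proof}

Now fix $k\ne0$, and let $V_*$ be the reducing subspace of fields $\xi\cos kz\,e_r-\eta\sin kz\,e_z$. Condition \eqref{edge} says that $w\ge0$ a.e. near $r_0$.

\begin{lem}\label{small}
Assume \eqref{edge}. There are $r_1<r_0$, $\mu_0>0$, $C>0$ and $\psi_0\in H$ such that every mode $\varphi\in V_*$ with $\mu<\mu_0$ and $\xi(r_0)=0$ satisfies
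\[
\sup_{[r_1,r_0]}|\xi|\le C\mu\,|\cJ(\varphi,\psi_0)| .
\]
\end{lem}

\begin{proof}
Put $y=-k\eta$, $\nu=\delta/\varepsilon-2/3$ and $\Delta=\xi'+\xi/r+y$. Then $q_\mu(\varphi)/(2\pi^2\varepsilon\mu)$ is the integral against $r\,dr$ of
\[
2\xi'^2+\frac{2\xi^2}{r^2}+2y^2+\nu\Delta^2+\frac{(k^2\xi-y')^2}{k^2}+\frac{\Gamma(\xi'+\beta\xi+y)^2-w\xi^2}{\varepsilon\mu}+\frac{\mu\rho}\varepsilon\Big(\xi^2+\frac{y^2}{k^2}\Big).
\]
Let $\varpi=\Gamma(\xi'+\beta\xi+y)/(\varepsilon\mu)$ and
\[
Z=\big(\xi,\ y,\ k^2\xi-y',\ k^2(2\xi'+\nu\Delta+\varpi)\big).
\]
The natural boundary conditions are $Z_3=Z_4=0$ at $r_0$. Let $x=r_0-r$, and let a dot denote $d/dx$. The Euler-Lagrange equations are
\begin{align*}
\dot Z_1&=Z_2+\beta Z_1-\varepsilon\mu\varpi/\Gamma,\qquad\qquad \dot Z_2=Z_3-k^2Z_1,\\
\dot Z_3&=Z_4+Z_3/r+2k^2(Z_2+\dot Z_1)+\mu\rho Z_2/\varepsilon,\\
\dot Z_4&=\frac{k^2w}{\varepsilon\mu}Z_1+\frac{Z_4}r-k^2\Big(\frac{2Z_1}{r^2}+\frac{\nu\Delta}r+Z_3+\beta\varpi+\frac{\mu\rho}\varepsilon Z_1\Big).
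\end{align*}
Eliminate $\xi'$ from the definitions of $\varpi$ and $Z_4$. Since $2+\nu>0$, this expresses $\varpi$ as a linear combination of $Z_1,Z_2,Z_4$, with coefficients bounded uniformly for $r\ge r_0/2$ and $\mu\le1$. So the system has the form
\[
\dot Z=\sM(x)Z+\frac{k^2w}{\varepsilon\mu}Z_1e_4 .
\]
The matrix $\sM$ is uniformly bounded in that range, and its entries above the diagonal are
\[
\sM_{12},\ \sM_{23},\ \sM_{34}=1+O(\mu),\qquad \sM_{14}=O(\mu),\qquad \sM_{13}=\sM_{24}=0 .
\]
Let $\mathsf T(x,x')$ be the propagator of $\sM$, and let $d=x-x'\ge0$. Its expansion in iterated integrals gives
\[
\mathsf T_{12}=d+O(d^2+\mu d),\qquad \mathsf T_{14}=\tfrac16d^3+O(d^4+\mu d).
\]

Suppose $\xi(r_0)=0$. Then $y(r_0)\ne0$ by uniqueness for the ODE, and we may normalize $Z(0)=e_2$. Viewing $\xi$ and $w$ as functions of $x$, we have
\[
\xi(x)=\mathsf T_{12}(x,0)+\frac{k^2}{\varepsilon\mu}\int_0^x\mathsf T_{14}(x,x')\,w(x')\xi(x')\,dx' .
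\]
Take $x_0$ and $\mu_0$ small, with $0\le w\le C$ on $[0,x_0]$. The function
\[
\Xi(x)=x+\frac1\mu\int_0^x(x-x')^3w(x')|\xi(x')|\,dx'
\]
is increasing on $[0,x_0]$. The integral equation gives $|\xi(x)|\le C\Xi(x)+Cx^2\max_{[0,x]}|\xi|$, and hence $\max_{[0,x]}|\xi|\le C\Xi(x)$. If $\xi\ge0$ on $[0,x]$, it also gives $\xi(x)\ge(c-Cx^2)\Xi(x)\ge\frac c2\Xi(x)$. Since $\xi>0$ for small $x>0$, continuity yields
\[
\tfrac c2\,\Xi\le\xi\le C\,\Xi\quad\text{on }[0,x_0],
\]
with constants independent of $\mu<\mu_0$.

By \eqref{wpos} there is $x_1\in(0,x_0/3)$ with $\int_{x_1}^{x_0/3}w>0$. For $2x_0/3\le x\le x_0$ it follows that $\Xi(x)\ge c\mu^{-1}\Xi(x_1)$. Therefore
\[
\sup_{[0,x_1]}|\xi|\le C\mu\inf_{[2x_0/3,\,x_0]}\xi .
\]
Take $r_1=r_0-x_1$, and let $\psi_0$ equal $\cos kz\,e_r$ for $2x_0/3<x<x_0$ and zero elsewhere.
\end{proof}

\begin{prop}\label{move}
Assume \eqref{edge}. Then infinitely many of the modes $\varphi_j\in V_*$ have $\xi_j(r_0)\ne0$.
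\end{prop}

\begin{proof}
Suppose not. The space $L^2_w=L^2((r_1,r_0),2\pi^2wr\,dr)$ has infinite dimension by \eqref{wpos}. Since $\mu_j\to0$, Lemma \ref{small} applies to all but finitely many $j$. By the first inequality of Lemma \ref{complete},
\[
\sum_j\mu_j^{-1}\|\xi_j\|_{L_w^2}^2\le C+C\sum_j\mu_j\cJ(\varphi_j,\psi_0)^2<\infty .
\]
Given $\xi\in C_c^\infty(r_1,r_0)$, define $\psi\in V_*$ by $k\eta=\xi'+\beta\xi$. By \eqref{E0k}, $E(\psi)=-\|\xi\|_{L^2_w}^2$ and $E(\psi,\varphi_j)=-\langle\xi,\xi_j\rangle_{L^2_w}$. The second inequality of Lemma \ref{complete} becomes
\[
\|\xi\|_{L^2_w}^2\le4\sum_j\mu_j^{-1}\langle\xi,\xi_j\rangle_{L^2_w}^2 .
\]
Sum this over an infinite orthonormal sequence of such $\xi$. The left side diverges, while the right side is finite by Bessel's inequality. This is a contradiction.
\end{proof}

\section{Growth of solutions to the nonlinear problem}

By Section 5, $E$ takes negative values for every $z$-pinch. So it suffices to prove Theorem \ref{thmB} for a steady state with this property. Write $S=S(\tau)$ and $U_n=U(n\tau)$. By Theorem \ref{thmA}, near the origin
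\begin{equation}\label{map}
U_{n+1}=SU_n+\cN(U_n),\qquad\cN(0)=0,\qquad\|\cN(U)-\cN(U')\|\le C(\|U\|+\|U'\|)\|U-U'\|,
\end{equation}
and $U(n\tau+t)=S(t)U_n+O(\|U_n\|^2)$ for $0\le t\le\tau$. No derivative is lost in \eqref{map}. We can therefore use the bootstrap argument of \cite{GS,GHS}, and the invariant cone and Lyapunov-Perron methods; see \cite[Chapter 5]{Henry}. Since the $\varphi_j$ are linearly independent, $U\mapsto\|v\|_H$ is a norm on each space $X_u$ of Proposition \ref{split}.

\subsection{The escape time}

\begin{proof}[Proof of Theorem \ref{thmB}, parts 1) and 2)]
By Theorem \ref{thmA}, $\|S(t)\|\le C_0e^{\Lambda t}$. Suppose that $\|U_j\|\le2C_0\|U_0\|e^{\Lambda j\tau}$ for $j<n$. Then
\[
\|U_n-S^nU_0\|\le\sum_{j<n}\|S^{n-1-j}\cN(U_j)\|\le C\|U_0\|^2\sum_{j<n}e^{\Lambda(n+j)\tau}\le C\|U_0\|^2e^{2\Lambda n\tau}.
\]
This closes the induction while $\|U_0\|e^{\Lambda n\tau}\le c$ with $c$ small, and \eqref{close} follows. If instead $E\ge0$, Proposition \ref{split} gives $\|S(t)\|\le C_\sigma e^{\sigma t}$ for every $\sigma>0$, and the same argument proves Remark \ref{converse}.

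Let $\Pi U_0\ne0$, and let $c_1>0$ be the $H$ norm of its velocity component. For a small fixed $\epsilon>0$, define $T_\iota$ by $\iota e^{\Lambda T_\iota}=\epsilon$. By \eqref{close} and Theorem \ref{thmA}, for all small $\iota$,
\[
\|v(T_\iota)\|_H\ge c_1\epsilon-C\epsilon e^{-(\Lambda-\Lambda')T_\iota}\|U_0\|-C\epsilon^2\|U_0\|^2\ge\tfrac12c_1\epsilon .
\]

Finally, let $\varphi$ have rate $\Lambda$. Along solutions of \eqref{lin} with $\kappa=0$, the quantity $\ell=\cJ(v,\varphi)-\Lambda^{-1}E(g,\varphi)$ satisfies $\ell'=\Lambda\ell$. If $U_0=(0,v_0,0)$ and $\cJ(v_0,\varphi)\ne0$, then $\|S(t)U_0\|\ge ce^{\Lambda t}$, and so $\Pi U_0\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}, part 3)]
Choose $\sigma\in(0,\Lambda)$ with $\sigma\le1/(2N)$ that is not a growth rate. Decompose $U=U^u+U^s$ by Proposition \ref{split}.

{\bf Step 1: an invariant cone.} On $X_u$ use the Euclidean norm in the basis $\Phi_j$. On $X_s$ use the norm $C_1\sup_{n\ge0}e^{-\sigma_-n\tau}\|S^n\cdot\|$. Set $|U|=\max(|U^u|,|U^s|)$, an equivalent norm on $X$. For some $\sigma_+>\sigma$,
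\[
|SU^s|\le e^{\sigma_-\tau}|U^s|,\qquad|SU^u|\ge e^{\sigma_+\tau}|U^u| .
\]
If $C_1$ is large, there is $c_0>0$ such that $\|v\|_H\ge c_0|U|$ on the cone $\mathcal K=\{|U^s|\le|U^u|\}$. Let $\epsilon>0$ be small and $|U_n|\le\epsilon$. By \eqref{map},
\[
|U_{n+1}^s|\le e^{\sigma\tau}|U_n|,\qquad\text{and}\qquad|U_{n+1}^u|\ge e^{\sigma\tau}|U_n|\quad\text{if }U_n\in\mathcal K .
\]
So, up to and including the first exit from the ball $\{|U|\le\epsilon\}$, an orbit has at most two phases. While it is outside $\mathcal K$, it satisfies $|U_n|\le e^{\sigma n\tau}|U(0)|$. Once it enters $\mathcal K$, it stays there and grows by a factor at least $e^{\sigma\tau}$ at each step.

{\bf Step 2: orbits that do not escape.} Let $n_*=\lfloor T/\tau\rfloor$ and $\vartheta=c_0\epsilon$. For $U(0)=U_0+a\Phi$ and $n\le n_*$ we have $e^{\sigma n\tau}|U(0)|\le C\iota^{1/2}\le\epsilon$, provided $\iota_0$ is small. If the orbit first leaves the ball at a step $n\le n_*$, it therefore lies in $\mathcal K$ at that step, and $\|v(n\tau)\|_H\ge\vartheta$. Call $a$ exceptional if this does not happen. For exceptional $a$, summing a geometric series in each phase gives
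\begin{equation}\label{sum}
\sum_{n\le n_*}\|U_n\|\le C\epsilon,
\end{equation}
with $C$ independent of $\epsilon$, $\iota$ and $T$.

{\bf Step 3: exceptional values are close.} Let $a,a'$ be exceptional, with orbits $U_n,U_n'$. Put $d_n=e^{-\Lambda n\tau}(U_n-U_n')$, so that $d_0=(a-a')\Phi$. Since $S\Phi=e^{\Lambda\tau}\Phi$, \eqref{map} gives
\[
\|d_n-d_0\|\le C\sum_{j<n}(\|U_j\|+\|U_j'\|)\|d_j\| .
\]
If $\epsilon$ is small, \eqref{sum} and induction give $\|d_n-d_0\|\le\frac12\|d_0\|$ for $n\le n_*$. Hence
\[
|a-a'|\le2\|d_{n_*}\|\le C\epsilon e^{-\Lambda T}\le e^{-\Lambda T}.\qedhere
\]
\end{proof}

\subsection{Solutions that start from the equilibrium at $t=-\infty$}

\begin{proof}[Proof of Theorem \ref{thmB}, part 4)]
Choose $\sigma\in(\mu,2\mu)$ that is not a growth rate, and split $X$ accordingly. For $n\le n_0<0$ we look for $U_n=e^{\mu n\tau}\Phi+y_n$ with
\[
y_n=\sum_{j<n}S^{n-1-j}\cN(U_j)^s-\sum_{n\le j<n_0}S^{n-1-j}\cN(U_j)^u .
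\]
Negative powers of $S$ act only on $X_u$. Any solution of this equation satisfies $U_{n+1}=SU_n+\cN(U_n)$.

Since $\sigma_-<\sigma<\sigma_+$, both sums are bounded linear operations on sequences with the norm $\sup_{n\le n_0}e^{-\sigma n\tau}\|y_n\|$, uniformly in $n_0$. On the unit ball of this norm, $\|U_n\|\le Ce^{\mu n\tau}$. By \eqref{map}, the right side has norm at most $Ce^{(2\mu-\sigma)n_0\tau}$ there, and Lipschitz constant at most $Ce^{\mu n_0\tau}$. So it is a contraction of the unit ball when $n_0$ is sufficiently negative. Solving \eqref{lag} between the times $n\tau$ gives a solution with $U(t)=e^{\mu t}\Phi+O(e^{\sigma t})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}, part 4)]
By Proposition \ref{move} there is a mode $\varphi\in V_*$ with $\xi(r_0)=1$. The solution just constructed satisfies $g(t)=e^{\mu t}\varphi+o(e^{\mu t})$ in $W\subset C^1(\overline\Omega)$. Since $\Sigma(t)=(\mathrm{id}+g(t))(\Sigma)$, the formula for the interface follows. Fix a time $t_1$ at which the error term is less than $\frac12e^{\mu t_1}$. The data $U(-t)$ tend to $0$ in $X$ as $t\to\infty$, and each of them evolves into the same necked column $\Omega(t_1)$.
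\end{proof}

\end{document}
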